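\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\GO}{\mathrm{O}}
\newcommand{\Tr}{\mathrm{Tr}} \newcommand{\Hom}{\mathrm{Hom}} \newcommand{\Nor}{\mathbf{N}}
\newcommand{\calC}{\mathcal{C}} \newcommand{\calH}{\mathcal{H}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
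\newtheorem*{remark}{Remark}

\begin{document}

\title[Double cosets and factorizations]{Double Cosets and Factorizations of Almost Simple Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorization $G=HK$ is a pair of subgroups with one double coset. The classification of Guralnick, Li, Wang and Xia shows that, in a classical group of large dimension, one factor is close to the stabilizer of a subspace of dimension at most $2$. We extend this to any number $r$ of double cosets: if the dimension is at least $cr$ for an absolute constant $c$, then one of the two subgroups lies essentially between the pointwise and setwise stabilizers of a subspace of dimension at most $2r$. The bound $2r$ is attained for every $r$, and the range is best possible up to the value of $c$. We also construct an infinite family of factorizations that is missing from the classification. Finally, we show that the smallest dimension of a nontrivial biperfect group-theoretical Hopf algebra is $40320$; the previous smallest biperfect example had dimension $41287680$.
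\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ form a \emph{factorization} $G=HK$ exactly when the set $H\backslash G/K$ of double cosets has one element. This paper concerns the following extension of the factorization problem.

\begin{problem}\label{Prob}
Given $r\ge1$, describe the pairs of subgroups of a finite almost simple classical group that have at most $r$ double cosets.
\end{problem}

For $r=1$, Liebeck, Praeger and Saxl~\cite{LPS} found the pairs of maximal subgroups. Arbitrary subgroups were treated in a series of papers ending with that of Guralnick, Li, Wang and Xia~\cite{GLWX}, whose main theorem lists the factorizations in which each factor has a unique nonsolvable composition factor. The structural outcome~\cite[Corollaries~1.4 and~1.5]{GLWX} is that one factor has order $|G|^{1-o(1)}$ as the rank grows and, outside small dimensions, is close to the stabilizer of a point, a nondegenerate $2$-space or an antiflag.

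For $r>1$, the results known to us restrict the subgroups. The case $H=K$ is the study of permutation representations of small rank, by Seitz~\cite{Seitz} and Kantor and Liebler~\cite{KaLi} among others. Feng and Xiang~\cite{FX} consider subgroups with two orbits on singular points. For finiteness of double coset spaces in algebraic groups, see for instance Duckworth~\cite{Duck}. The work on $r=1$ rests on the fact that $|G|$ divides $|H||K|$, and this fact is lost already when $r=2$.

Our main result gives the optimal description of the large subgroup for every $r$, with no assumption on $H$ and $K$. We first fix some terminology. Let $F=\bbF_q$ have characteristic $p$, and let $V=F^n$ with $n>8$. Either $V$ has no form (the \emph{linear case}), or it has a nondegenerate hermitian or alternating form, or a quadratic form with nondegenerate polar form. Thus $q$ is a square in the hermitian case. Let $I$ be the isometry group, $L=I^{(\infty)}$ its solvable residual, and $\Gamma$ the group of semisimilarities, extended by the inverse-transpose map in the linear case. Every almost simple classical group of dimension $n$ is the quotient modulo scalars of a group $G$ with $L\le G\le\Gamma$, and taking full preimages preserves the number of double cosets.

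In the linear case put $M=V\oplus V^*$, with the natural pairing as its form. A \emph{subspace} of $M$ then means the sum of a subspace of $V$ and a subspace of $V^*$, which are called its \emph{components}. For example, an antiflag is a nondegenerate $2$-space. In the other cases put $M=V$, and regard each subspace as its own single component. The group $\Gamma$ always acts on $M$. We write $J_{(U)}$ for the pointwise stabilizer of $U$ in a group $J$.

\begin{definition}
A subgroup $K$ of $\Gamma$ has \emph{depth at most $d$} if there is a $K$-invariant subspace $U$ of $M$ with
\[
\dim U\le d\quad\text{and}\quad K\ge(J_{(U)})^{(\infty)},
\]
where either $J=L$, or $L=\Sp_n(q)$ with $q$ even and $J=\Omega_n^\pm(q)<L$.
\end{definition}

\begin{theorem}\label{ThmMain}
There is an absolute constant $c$ with the following property. Let $L\le G\le\Gamma$, and let $H$ and $K$ be subgroups of $G$ with $|H\backslash G/K|\le r$. If $n\ge cr$, then $H$ or $K$ has depth at most $2r$.
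\end{theorem}

\begin{remark}
For no $r$ and no $q$ can $2r$ be replaced by $2r-1$ (Example~\ref{ExSharp}). The conclusion fails in dimension $n=8r$ for every $r\ge2$ (Example~\ref{ExRange}), so a linear lower bound on $n$ is necessary. We do not determine the best $c$, and, unlike the tables for $r=1$, the theorem does not list the possibilities for the other subgroup. The proof uses the classification of finite simple groups through~\cite{Liebeck}, but uses neither~\cite{LPS} nor~\cite{GLWX}.
\end{remark}

The theorem yields an estimate that holds in every rank.

\begin{corollary}\label{CorOrder}
There is an absolute constant $C$ such that, if $G$ is almost simple of Lie type of rank $k$ and $H,K\le G$ have $r$ double cosets, then $\max\{|H|,|K|\}\ge|G|^{1-Cr/k}$.
\end{corollary}

Hence the conclusion of~\cite[Corollary~1.4]{GLWX} holds whenever $r=o(k)$. This is its exact range: for $r-1\le n/2$, the stabilizer $H=K$ of an $(r-1)$-space in $\PSL_n(q)$ has $r$ double cosets and index at least $q^{(r-1)n/2}$.

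Returning to $r=1$, we show that the list in~\cite[Theorem~1.3]{GLWX} has to be enlarged. For odd $b$, factorizations with the solvable residuals below are constructed in~\cite[Section~8]{GLWX}, and we adapt that construction.

\begin{theorem}\label{ThmSp}
Let $q=2^f$ with $f\ge3$ odd. Then for every $b\ge1$ there is a factorization
\[
\Sp_{8b}(q)=(\Sp_4(q^b){:}2b)\,\GO_{8b}^-(q).
\]
If $b$ is even, then it is not covered by~\cite[Theorem~1.3]{GLWX}.
\end{theorem}

Factorizations also produce Hopf algebras. A finite-dimensional complex Hopf algebra is \emph{biperfect} if neither it nor its dual has a nontrivial $1$-dimensional module. Etingof, Gelaki, Guralnick and Saxl~\cite{EGGS} constructed one of dimension $244823040$ and asked for smaller ones. By~\cite[Theorem~1.6]{GLWX}, the minimum among bicrossproducts, which come from exact factorizations, is $41287680$. Bicrossproducts, with or without cocycles, belong to the larger class of group-theoretical Hopf algebras~\cite{Natale}, in which the two factors may intersect. This lets us divide the dimension by $1024$.

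\begin{theorem}\label{ThmHopf}
The smallest dimension greater than $1$ of a biperfect group-theoretical Hopf algebra is $40320$.
\end{theorem}

Theorem~\ref{ThmMain} and Corollary~\ref{CorOrder} are proved in Sections~\ref{SecPre}--\ref{SecLarge}. Theorems~\ref{ThmSp} and~\ref{ThmHopf} are proved independently in Sections~\ref{SecSp} and~\ref{SecHopf}. We use no computer calculation.

\section{Preliminaries, examples, and approach}\label{SecPre}

In the linear case, a vector of $M$ means an element of one of the components, and isometries are required to preserve each component. For sesquilinear forms, ``singular'' means isotropic. A \emph{copy} of a subspace $U$ is a member of its orbit $U^I$. By Witt's lemma, which is elementary in the linear case, the copies of $U$ are the subspaces isometric to $U$.

We use two standard facts without comment. Every space of dimension $d$, degenerate or not, embeds in a hyperbolic space of dimension $2d$. Every space is the orthogonal sum of its singular radical, a hyperbolic space and an anisotropic space of dimension at most $2$. In particular, a space of dimension greater than $2i$ contains a totally singular $i$-space.

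\subsection{Sharpness of the main result}

\begin{example}\label{ExSharp}
Let $G=\GO_n^+(q)$ with $n>4r$. Let $H$ be the stabilizer of a maximal totally singular subspace, and let $K=\GO(U)\times\GO(U^\perp)$, where $U$ is a nondegenerate $2r$-space of minus type. A maximal totally singular subspace $W$ is determined by $W_1=W\cap U$, $W_2=W\cap U^\perp$ and an anti-isometry
\[
(W_1^\perp\cap U)/W_1\to(W_2^\perp\cap U^\perp)/W_2.
\]
By Witt's lemma the $K$-orbit of $W$ depends only on $\dim W_1\in\{0,\dots,r-1\}$. So $|H\backslash G/K|=r$. Neither $H$ nor $K$ contains $L$ or stabilizes a nonzero subspace of dimension less than $2r$. Hence neither has depth at most $2r-1$.
\end{example}

\begin{example}\label{ExRange}
Let $r\ge2$ and $E=\bbF_{q^2}$, and let $h$ be a nondegenerate hermitian form on $V=E^{4r}$. The quadratic form $h(v,v)$ gives $H=\GU(V)<\GO_{8r}^+(q)$. The group $H$ lies in the subgroup $G$ of index $2$ that preserves each family of maximal totally singular $F$-subspaces.

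Let $W$ be such a subspace, and $W_0$ the largest $E$-subspace in it. Then $W/W_0$ is an $F$-form of $W_0^\perp/W_0$, on which $h$ is a fixed scalar times a nondegenerate alternating $F$-form. By Witt's lemma the $H$-orbit of $W$ depends only on $\dim_EW_0\in\{0,\dots,2r\}$. So $H$ has at most $r$ orbits on one of the two families. If $K$ is the stabilizer in $G$ of a member of that family, then $|H\backslash G/K|\le r$. Neither $H$ nor $K$ contains $L$ or stabilizes a nonzero subspace of dimension less than $4r$.
\end{example}

From here to the end of Section~\ref{SecLarge}, we assume that $n\ge cr$ with $c$ sufficiently large. All constants implied by $O(\cdot)$ are absolute, and $\varepsilon=1/1000$.

\subsection{Orbits of classical groups}

Put $\kappa=1$ in the linear case and $\kappa=1/2$ otherwise, so that $|I|=q^{\kappa n^2+O(n)}$ and $|\Gamma:I|=q^{O(1)}$. Estimates like those below are familiar; compare~\cite[Section~2]{LT}.

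\begin{lemma}\label{LemCount}
Let $1\le i<n/2$, and let $U$ and $W$ be subspaces of $M$ of dimensions $d$ and $w$.
\begin{enumerate}[{\rm(a)}]
\item If $v_1,\dots,v_i$ are independent vectors, then the orbit of $v_i$ under the stabilizer of $v_1,\dots,v_{i-1}$ in $I$ has length at least $q^{n-i-2}$.
\item The proportion of $g\in I$ with $\dim(U^g\cap W)\ge i$ is at most $q^{-i(n-d-w+i/2-5)}$.
\item Let $U\le V$ and $d<n/2$. In the linear case put $a=0$. Otherwise suppose that $U$ is the orthogonal sum of a totally singular $a$-space and a nondegenerate space. Then $|U^I|=q^{d(n-d)-a^2/2+O(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y=\langle v_1,\dots,v_{i-1}\rangle$. The orbit consists of the vectors outside $Y$, in the component of $v_i$, that have the same inner products with $Y$ and the same norm as $v_i$. In the linear and symplectic cases there are at least $q^{n-i+1}-q^{i-1}$ of them. Otherwise $Y^\perp$ contains a hyperbolic plane, and on each coset of that plane the norm takes each value at least $q-1$ times. This gives at least $(q-1)q^{n-i-1}-q^{i-1}\ge q^{n-i-2}$ vectors.

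(b) The space $U$ has at most $q^{i(d-i)+2}$ subspaces of dimension $i$. Fix a basis of each. By~(a), such a basis has at least $q^{in-i(i+5)/2}$ images under $I$, of which at most $q^{iw}$ lie in $W$. Summing over the subspaces gives the bound.

(c) This is clear in the linear case. Otherwise the orbit in~(a) has length at most $q^{n-i+1}$, so a basis of $U$ has $q^{dn-d^2/2+O(n)}$ images. The isometry group of $U$ has order $q^{(d^2+a^2)/2+O(n)}$, and dividing gives the result.
\end{proof}

\subsection{The approach}

We replace divisibility by connectedness: in a connected invariant graph with at most $r$ orbits on vertices, every vertex is within distance $r-1$ of every orbit. For $H=K$ this is the usual bound on the diameter of an orbital graph in terms of the rank; such diameters are studied in~\cite{LMT}. We need two versions. The first is exact and will be used for subspaces of small dimension.

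\begin{lemma}\label{LemNear}
Suppose that $|H\backslash G/K|\le r$ and that $K$ stabilizes a subspace $U$ of dimension $d\le\varepsilon n$. Then for any copies $U'$ and $U''$ of $U$ there is $h\in H$ with
\begin{equation}\label{EqNear}
\dim(U'^h\cap U'')\ge d-r+1.
\end{equation}
\end{lemma}

\begin{proof}
As $U^\perp$ contains a nondegenerate subspace of large dimension, $U^I=U^L\subseteq U^G$. Join two members of $U^G$ if they meet in dimension $d-1$. This graph is $G$-invariant.

We claim that $U^I$ lies in one connected component. It suffices to find elements that each fix pointwise a hyperplane of $U$ and together generate a group containing $L$. Outside the linear case, take the $g\in I$ with $g-1$ of rank $1$. In the linear case, choose a basis $e_1,\dots,e_n$ such that $U$ is spanned by some of the $e_j$ and $e_j^*$ with $j<n$. Then take the elementary transvections $e_j\mapsto e_j+\lambda e_n$ and $e_n\mapsto e_n+\lambda e_j$.

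The vertices of a shortest path from the orbit $U'^H$ to $U''$ lie in distinct $H$-orbits. Since $H$ has at most $r$ orbits on $U^G$, this path has length at most $r-1$.
\end{proof}

The second version is coarser, and will be used for all other pairs. For $A,B\le\Gamma$ define
\[
\delta(A,B)=\delta(B,A)=\max_{g\in I}\,\log_q\frac{|I|}{|AgB|}.
\]
Since $AgB$ is covered by $|A:A\cap A_1|$ translates of $A_1gB$, we have
\begin{equation}\label{EqDelta}
\delta(A_1,B)\le\delta(A,B)+\log_q|A:A\cap A_1|\quad\text{for all }A_1\le\Gamma.
\end{equation}

\begin{lemma}\label{LemDelta}
If $|H\backslash G/K|\le r$, then $\delta(H,K)\le8rn$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $t\in I$ such that $t-1$ has rank at most $2$ on $V$. Then $T=T^{-1}$ is normalized by $\Gamma$, $|T|\le q^{4n}$, $I=LT$, and $T\cap L$ generates $L$. For $g\in L$, the sets $HgK(T\cap L)^j$ with $j\ge0$ are unions of double cosets in $G$. They grow strictly until they equal $HgKL$. Hence $L\subseteq HgKT^{r-1}$.

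For $g\in I$, choose $t\in T$ with $gt\in L$. Then $I=LT\subseteq HgtKT^r\subseteq HgKT^{r+1}$, and so $|I|\le|HgK|\,q^{4n(r+1)}$.
\end{proof}

\section{Reduction}

We quote two results, both for sufficiently large $n$.

\begin{theorem}[{Aschbacher~\cite{Asch}; Liebeck~\cite[Theorem~4.2]{Liebeck}}]\label{ThmAL}
Let $LF^\times\le G\le\Gamma$, and let $Y$ be a maximal subgroup of $G$ containing $F^\times$ but not $L$. Then one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $Y$ lies in one of the geometric classes $\calC_1,\dots,\calC_8$ described in~\cite[Chapter~4]{KL};
\item $Y/F^\times$ is $\A_t$ or $\Sy_t$ with $t\in\{n+1,n+2\}$, and $V$ is the fully deleted permutation module over $\bbF_p$;
\item $|Y|\le q^{2n+O(\sqrt n)}$.
\end{enumerate}
\end{theorem}

Liebeck's bound is $|Y/F^\times|<q^{2n+4}$. The error term in~(c) absorbs his one other infinite family of exceptions, $\PSL_m(q)$ with $n=m(m-1)/2$. See also~\cite{BW}.

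\begin{theorem}[{\cite{JP}; see also~\cite[Theorem~2.14]{KaLi}}]\label{ThmH1}
We have $\mathrm{H}^1(L,V)=\mathrm{H}^1(L,V^*)=0$, unless $L=\Sp_n(q)$ with $q$ even. In that case the dimension is $1$, and the nonsplit extension with trivial submodule $F$ and quotient $V$ is the natural module of $\Omega_{n+1}(q)\cong L$.
\end{theorem}

The next proposition converts these into a statement about arbitrary subgroups.

\begin{proposition}\label{PropRed}
Every subgroup $H$ of $\Gamma$ satisfies one of the following.
\begin{enumerate}[{\rm(a)}]
\item $H$ has depth at most $2r$.
\item $H$ stabilizes a subspace of dimension greater than $2r$ whose components have dimension at most $n/2$.
\item There are $H$-invariant subspaces $R$ and $R\oplus M_1$, where $M_1$ is nondegenerate with components of dimension $n_1\ge n-4r$. The semilinear group $X$ induced by $H$ on $M_1\cong(R\oplus M_1)/R$ satisfies one of:
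\begin{enumerate}
\item[{\rm(c1)}] $|X|\le q^{2.5n_1}$.
\item[{\rm(c2)}] Each component of $M_1$ has a subspace $W$ with $n_1/40\le\dim W\le n_1/2$ and $|W||W^X|\le q^{0.9n_1}$.
\item[{\rm(c3)}] $M_1$ is a classical space over an extension $E$ of $F$ of prime degree $b$, and $X$ is $E$-semilinear. Either the $F$-form is the trace of an $E$-form of the same type, or $b=2$, the $E$-form $h$ is hermitian, and the $F$-form is $h(v,v)$ or $\Tr(\zeta h)$ with $\zeta^q=-\zeta\ne0$.
\item[{\rm(c4)}] $M_1=M_0\otimes F$, where $M_0$ is a classical space over a subfield of prime index $b$ whose form is a scalar multiple of the restricted form. Elements of $X$ map components of $M_0$ to scalar multiples of components of $M_0$.
\item[{\rm(c5)}] We are in the linear case, each component of $M_1$ has a nondegenerate alternating, hermitian or (for odd $q$) symmetric form, and $X$ acts by semisimilarities of these forms.
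\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (b) fails. Since $4r\le n/2$, the sum of two invariant subspaces of dimension at most $2r$ again has dimension at most $2r$. Let $U$ be the largest such subspace, and let $H_0$ be the subgroup of $H$ preserving each component. Then
\begin{equation}\label{EqDich}
\parbox{0.8\textwidth}{an $H_0$-invariant subspace of a component of $M$ either lies in $U$ or contains the corresponding component of $U^\perp$.}
\end{equation}
Indeed, if its dimension is at most $n/2$, then the span of its $H$-images lies in $U$. Otherwise the same applies to its perpendicular space, or to its annihilator in the linear case.

Put $R=U\cap U^\perp$ and $\overline M=U^\perp/R$, and let $X$ be the group induced by $H$ on $\overline M$. The components of $\overline M$ have dimension $n_1\ge n-4r$, and $H_0$ is irreducible on them by~\eqref{EqDich}. The space $\overline M$ has the same type as $M$, with one exception. If $q$ is even and $V$ has a quadratic form that is nonzero on $R$, then $\overline M$ is symplectic. Let $S$ be the solvable residual of the isometry group of $\overline M$. If $\overline M$ is symplectic, $q$ is even and $X$ normalizes a subgroup $\Omega_{n_1}^\pm(q)$, let $S$ be this subgroup instead.

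\smallskip
\textsf{Case 1:} $X\not\ge S$. Apply Theorem~\ref{ThmAL} to a maximal subgroup of $XSF^\times$ containing $XF^\times$. In the linear case, give the second component the structure dual to that on the first. Class $\calC_1$ does not occur. Classes $\calC_6$ and $\calC_7$ have order at most $q^{2n_1+O(\log^2n_1)}$, so they and Theorem~\ref{ThmAL}(c) give~(c1). Classes $\calC_3$, $\calC_5$ and $\calC_8$ give (c3), (c4) and (c5), by the choice of $S$.

The remaining groups give~(c2). For a direct sum of $t$ blocks, let $W$ be the sum of $j=\max\{1,\lfloor t/20\rfloor\}$ of them, and use $\binom tj\le\max\{40,2^{0.3t}\}$. For the deleted permutation module, take the image of the vectors of sum zero supported on $\lfloor t/20\rfloor$ given coordinates. For a tensor product $V_1\otimes V_2$ with $2\le m=\dim V_1\le\sqrt{n_1}$, take $W=W_1\otimes V_2$ with $\dim W_1=\lfloor m/2\rfloor$; then $|W^X|\le8q^{m^2/4}$.

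Let $M_1$ be a complement to $R$ in $U^\perp$, and pass to polar forms if $S$ is orthogonal while $V$ is symplectic. In the exceptional case above, $M_1$ must be chosen suitably. Adding to its vectors multiples of a nonsingular vector of $R$, we can give $M_1$ any quadratic form with the given polar form. We choose one compatible with the structure in (c3) or (c4). Thus (c) holds.

\smallskip
\textsf{Case 2:} $X\ge S$. Let $N=(H\cap I_{(U)})^{(\infty)}$, a normal subgroup of $H$. The group $H^{(\infty)}$ induces $S$ on $\overline M$, and a group of order at most $q^{4r^2}<|S/\mathbf Z(S)|$ on $U$. Hence $N$ induces $S$ on $\overline M$. By~\eqref{EqDich}, the fixed space of $N$ is exactly $U$. Thus $[M,N]=U^\perp$, and $[U^\perp,N]=U^\perp$ because $N$ is perfect.

The maps induced by $N$ on $U^\perp$ that are trivial on $\overline M$ form an $\bbF_pS$-submodule of $\Hom(\overline M,R)$, where homomorphisms preserve components. The components of $\overline M$ are nonisomorphic irreducible $\bbF_pS$-modules with endomorphism field $F$. So this submodule is $\Hom(\overline M,R_0)$ for some subspace $R_0\le R$. Now $U^\perp/R_0$ is an $FS$-module with trivial submodule $R/R_0$, quotient $\overline M$, and no nonzero trivial quotient. By Theorem~\ref{ThmH1}, either $R_0=R$, or $S$ is symplectic, $q$ is even and $U^\perp/R_0$ is the orthogonal module of dimension $n_1+1$.

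Suppose that $V$ is symplectic and that either $S$ is orthogonal or $R_0\ne R$. Then $N$ preserves a quadratic form on $U^\perp/R_0$ with the given polar form. Lift it to $U^\perp$, extend it to a quadratic form $Q$ on $V$ with the given polar form, and put $J=\Omega(V,Q)$. In all other cases put $J=L$.

In every case $R_0$ is the singular radical of $U^\perp$ for the form defining $J$. To see this in the exceptional case, note that $\Hom(\overline M,R_0)$ consists of isometries, so $R_0$ is totally singular, and that $\dim(R/R_0)\le1$. It follows that $N$ induces every isometry of $U^\perp$ that is trivial on $R$ and acts on $\overline M$ as an element of $S$. Therefore
\[
(J_{(U)})^{(\infty)}\le NZ,\quad\text{where }Z=I_{(U+U^\perp)}.
\]
For $z\in Z$ and $g\in I_{(U)}$ we have $M(z-1)\le R$ and $M(g-1)\le U^\perp$. Hence $(z-1)(g-1)=0=(g-1)(z-1)$, and $Z$ is central in $I_{(U)}$. Taking derived subgroups gives $(J_{(U)})^{(\infty)}\le N$, so (a) holds.
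\end{proof}

\section{Actions on subspaces of small dimension}

This section produces the constant $2r$, in the following form.

\begin{proposition}\label{PropSmall}
Suppose that $|H\backslash G/K|\le r$ and that $K$ stabilizes a subspace $U$ of dimension $d$, where $2r<d\le\varepsilon n$. Then $H$ has depth at most $2r$.
\end{proposition}

\subsection{Field-extension structures}

\begin{lemma}\label{LemSpan}
Suppose that $M$ is a classical space over $E$ as in {\rm(c3)}, with $b\le7$. Then every $F$-subspace $U$ of dimension $d\le n/20$ has a copy whose $E$-span has $E$-dimension at most $d/2+1$.
\end{lemma}

\begin{proof}
Fix $t\in E\setminus F$. If $V$ is unitary over $F$, then $b$ is odd, and we take $t$ fixed by the involution of $E$. Call an $F$-space \emph{special} if it is isometric to $\langle v_1,tv_1,\dots,v_k,tv_k\rangle_F$, where $v_1,\dots,v_k$ is a basis of a possibly degenerate $E$-space of the same type as $M$. Orthogonal sums of special spaces are special, and for $2k\le d$ the $E$-space embeds in $M$. So it suffices to find a special subspace of $U$ of dimension $2k\ge d-2$. Witt's lemma then gives a copy of $U$ whose $E$-span has dimension at most $k+(d-2k)\le d/2+1$. For $\lambda\in E$ put
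\[
D(\lambda)=\begin{pmatrix}\Tr(\lambda)&\Tr(\lambda t)\\ \Tr(\lambda t)&\Tr(\lambda t^2)\end{pmatrix}.
\]

\textsf{Case 1:} we are in the linear case, or the $E$-form is alternating, or it is quadratic with $q$ even. Then $\langle v,tv\rangle_F$ is totally isotropic. Let $v$ and $w$ have inner product $\lambda$ with $\Tr(\lambda)=0$ and $\Tr(\lambda t)=1$. Then $D(\lambda)$ is invertible, so $\langle v,tv,w,tw\rangle_F$ is nondegenerate. In the quadratic case, if $v$ has $E$-norm $\mu$, then $v$ and $tv$ have $F$-norms $\Tr(\mu)$ and $\Tr(\mu t^2)$. These can be prescribed arbitrarily, since $t^2\notin F$.

Hence all nondegenerate $4$-spaces, and all totally isotropic planes lying in a component, are special. Split off such orthogonal summands from $U$ for as long as possible. The remainder has rank at most $2$, and each component of its radical has dimension at most $1$. If its dimension exceeds $2$, then that dimension is $3$ or $4$ and the remainder contains one more special plane.

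\smallskip
\textsf{Case 2:} the $E$-form is hermitian, or it is quadratic with $q$ odd. Totally singular planes are special. We claim that some nondegenerate plane $P$ is special, with $P$ anisotropic if $V$ is orthogonal over $F$.
\begin{itemize}
\item If $b=2$ and the $E$-form is hermitian, take $P=Ev$ with $v$ nonsingular.
\item If $b=2$ and the $E$-form is quadratic, then the nonzero elements of trace zero lie in one square class of $E$. Take $P=Ev$, where the $E$-norm of $v$ lies in the other class.
\item If $b$ is odd, then $1,t,t^2$ are independent over $F$. So the Gram matrix $D(\lambda)$ of $\langle v,tv\rangle_F$ can be any symmetric matrix over $F$, or over the fixed field of the involution in the unitary case.
\end{itemize}
A space of dimension at least $3$ modulo its singular radical has an orthogonal summand isometric to $P$. Split off such summands, and planes in the singular radical, for as long as possible. The remainder has dimension at most $3$. If its dimension is $3$, then it is the orthogonal sum of a singular point and a plane, and this plane is isometric to $P$ or is hyperbolic. Either way the remainder contains one more special plane.
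\end{proof}

\subsection{Proof of Proposition~\ref{PropSmall}}

Put $i=d-r+1$. As $d\ge2r+1$, we have
\[
i\ge(d+3)/2\ge3.
\]
We show that parts (b) and (c) of Proposition~\ref{PropRed} are incompatible with~\eqref{EqNear}. We begin with an observation:
\begin{equation}\label{EqThin}
\parbox{0.8\textwidth}{if $W$ is a subspace with $|W||W^H|\le q^{0.9n}$, then no copy $U'$ of $U$ satisfies $\dim(U'\cap W)\ge r$.}
\end{equation}
Indeed, Lemma~\ref{LemCount}(b) gives a copy $U''$ that meets every member of $W^H$ trivially. For each $h\in H$, the space $U'^h\cap U''$ then meets $(U'\cap W)^h$ trivially, and \eqref{EqNear} forces $\dim(U'\cap W)<r$.

Suppose that $H$ stabilizes a subspace $W$ as in Proposition~\ref{PropRed}(b). Outside the linear case, both $U$ and $W$ contain totally singular $r$-spaces, which contradicts~\eqref{EqThin}. In the linear case we may assume $\dim(U\cap V)>r$. Then \eqref{EqThin}, applied to $W\cap V$, gives $\dim(W\cap V)<r$. Hence $\dim(W\cap V^*)>r$ and $H$ preserves each component. The annihilator $W'\le V$ of $W\cap V^*$ is $H$-invariant, of dimension at least $n/2$ and codimension greater than $r$. Choose $U'$ with $U'\cap V\le W'$, and $U''$ containing an $r$-subspace of $V$ that meets $W'$ trivially. These copies violate~\eqref{EqNear}.

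Now suppose that Proposition~\ref{PropRed}(c) holds. The space $M_1$ contains copies of $U$. For two such copies, $U'^h\cap U''$ lies in the projection of $U'^h$ to $M_1$ along $R$. So \eqref{EqNear} holds for $X$ acting on $M_1$. For the rest of the proof we write $M$ and $n$ for $M_1$ and $n_1$, so that $d\le2\varepsilon n$. The proof of~\eqref{EqThin} applies to $X$, and excludes~(c2).

Fix a copy $U'$. Every copy $U''$ meets some member of $U'^X$ in dimension at least $i$. By Lemma~\ref{LemCount}(b),
\begin{equation}\label{EqOrbit}
|U'^X|\ge q^{i(n-2d-5)}\ge q^{0.99in}.
\end{equation}
Since $i\ge3$, this excludes~(c1). Four cases remain.

\smallskip
\textsf{Case 1:} (c3) holds with $b\ge11$. Put $s=2\lceil d/b\rceil$. Either $\dim_EM\le s$, or $M$ has a hyperbolic $E$-subspace of dimension $s$, which is a hyperbolic $F$-space of dimension at least $2d$. In both cases some copy $U'$ lies in the $E$-span of $s$ vectors. The action of an element of $X$ on this span is determined by the images of these vectors, the permutation of the components and the associated field automorphisms. Thus $|U'^X|\le q^{(s+0.1)n}$. As $s\le\max\{2,4d/11\}$, this contradicts~\eqref{EqOrbit}.

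\smallskip
\textsf{Case 2:} (c3) holds with $b\le7$. Choose the images of the vectors in a basis of $U$ one at a time. By Lemma~\ref{LemCount}(a) there are at least $q^{n-d-2}>q^{7d}$ choices at each step. So we can find a copy $U''$ whose $F$-basis is $E$-independent. Each $j$-dimensional $F$-subspace of $U''$ then has an $E$-span of dimension $j$. With $U'$ as in Lemma~\ref{LemSpan}, we obtain $\dim(U'^x\cap U'')\le d/2+1<i$ for all $x\in X$, a contradiction.

\smallskip
\textsf{Case 3:} (c4) holds. Let $\sigma$ generate the Galois group of $F$ over the subfield, acting on $M=M_0\otimes F$. We construct a copy $U''$ with $U''\cap U''^\sigma=0$, again one vector at a time. Let $Y$ be spanned by the vectors already chosen and their $\sigma$-images. The next vector $v$ should satisfy $v\notin Y$ and $v^\sigma-\lambda v\notin Y$ for all $\lambda\in F$. The kernel of $\sigma-\lambda$ on a component has at most $q^{n/2}$ elements, so at most $q^{n/2+2d+2}<q^{n-d-2}$ vectors are excluded. Hence $U''$ exists.

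The space $U$ has a subspace of dimension $z\ge d-2\ge2r-1$ that is the orthogonal sum of a totally singular space and a hyperbolic space. So some copy $U'$ contains a $z$-space $Z$ spanned by vectors of $M_0$. For each $x\in X$ the space $Z^x$ is $\sigma$-invariant. By~\eqref{EqNear}, some $x$ satisfies $\dim(Z^x\cap U'')\ge z-r+1>z/2$. Then $Z^x\cap U''$ meets its $\sigma$-image nontrivially, a contradiction.

\smallskip
\textsf{Case 4:} (c5) holds. The forms on the two components of a copy of $U$ can be prescribed arbitrarily. To see this, choose the component in $V$ first, and identify $V$ with $V^*$ through the form on $V^*$. The second component is then spanned by independent vectors with prescribed inner products with each other and with fewer than $d$ given vectors. Such vectors exist by Witt's lemma.

Choose $U'$ with both components totally isotropic. Choose $U''$ so that each component of dimension $e$ contains a nondegenerate subspace of dimension $2\lfloor e/2\rfloor$. Totally isotropic subspaces of that component have dimension at most $\lceil e/2\rceil$. Hence $\dim(U'^x\cap U'')\le d/2+1<i$ for all $x\in X$. This contradiction completes the proof.\qed

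\section{The remaining pairs}\label{SecLarge}

\subsection{Small double cosets}

We introduce two kinds of subgroups of $I$. A group of \emph{subspace type} is the stabilizer $I_U$ of a subspace $U\le V$ with $\varepsilon n/2\le\dim U\le n-\varepsilon n/2$. A group of \emph{form type} acts trivially on $M_1^\perp$, where $M_1$ is as in Proposition~\ref{PropRed}(c), and is the isometry group of one of the following: the $E$-space in (c3), the space $M_0$ in (c4), or the form on $M_1\cap V$ in (c5). Putting $b=2$ for (c5), a group $A$ of form type satisfies
\begin{equation}\label{EqOrder}
|A|\le q^{\kappa n^2/b+O(n)}.
\end{equation}

\begin{lemma}\label{LemLarge}
There is an absolute constant $\eta>0$ such that $\delta(A,B)\ge\eta n^2-O(rn)$ whenever each of $A$ and $B$ is of subspace type or form type.
\end{lemma}

\begin{proof}
\textsf{Case 1:} $A=I_U$ and $B=I_W$. Replacing both subspaces by their perpendicular spaces or annihilators if necessary, we may assume $\dim U+\dim W\le n$. Put $i=\lfloor\varepsilon n/5\rfloor$. Both subspaces contain totally singular $i$-spaces, so $\dim(U^g\cap W)\ge i$ for some $g\in I$. The same holds for every element of $AgB$, and Lemma~\ref{LemCount}(b) gives $\delta(A,B)\ge i(i/2-5)$.

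\smallskip
\textsf{Case 2:} $A$ is of form type and $B=I_U$. Passing to $U^\perp$, or dualizing in the linear case, we may assume $d=\dim U\le n/2$. Put $b_0=16/\varepsilon$. By~\eqref{EqDelta} we may replace $U$ by a subspace of codimension $O(r)$. So we may assume that:
\begin{itemize}
\item $\varepsilon n/2-O(r)\le d\le n_1/2-2b_0$;
\item $U$ is the orthogonal sum of a totally singular $a$-space and a hyperbolic space, except in the linear case, where we put $a=0$;
\item $2b$ divides $a$ and $d$ if $b\le b_0$.
\end{itemize}
By Lemma~\ref{LemCount}(c), $|U^I|=q^{\varphi+O(n)}$, where
\[
\varphi=d(n-d)-a^2/2\ge dn/4\ge\varepsilon n^2/8-O(rn).
\]
For each copy $U'$ of $U$ we have $\delta(A,B)\ge\log_q(|U^I|/|U'^A|)$, so it suffices to find a short orbit.

If $b>b_0$, then $|U'^A|\le q^{\varepsilon n^2/16+O(n)}$ by~\eqref{EqOrder}. Let $b\le b_0$. For (c3), take $U'$ to be an $E$-subspace of $M_1$, with $d/b$ and $a/b$ in place of $d$ and $a$. For (c4), take $U'$ to be spanned by a subspace of $M_0$. In both cases Lemma~\ref{LemCount}(c), applied to $A$, gives $|U'^A|\le q^{\varphi/b+O(n)}$. For (c5), take $U'$ totally isotropic; the same lemma gives $|U'^A|\le q^{\varphi-d^2/2+O(n)}$. Each of these bounds suffices.

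\smallskip
\textsf{Case 3:} $A$ and $B$ are both of form type. If one of them has $b\ge3$, then $|A||B|\le q^{5\kappa n^2/6+O(n)}$ and we are done. So let both have $b=2$, whence $|A||B|\le|I|\,q^{O(n)}$.

Put $k=\lfloor n/10\rfloor$. Let $F_1=\bbF_{\sqrt q}$ if $q$ is a square, and $F_1=F$ otherwise. Consider decompositions $V=Y\oplus Y'\oplus Y''$ with $\dim Y=\dim Y'=2k$. Outside the linear case, require $Y$ and $Y'$ to be totally singular and $Y''=(Y\oplus Y')^\perp$, and use dual bases of $Y$ and $Y'$. Let $x\in\GL_k(F_1)$ act on the three summands as
\[
\mathrm{diag}(x,x),\qquad\mathrm{diag}(x^{-\mathsf T},x^{-\mathsf T}),\qquad1.
\]
By Witt's lemma, the resulting subgroups of $I$ are all conjugate.

Each of $A$ and $B$ contains one of them. For (c3), take $Y$ and $Y'$ to be $E$-subspaces of $E$-dimension $k$, and use $\GL_k(F_1)\le\GL_k(E)$. For (c4), the subfield is $F_1$, and we take $Y$ and $Y'$ spanned by vectors of $M_0$. For (c5), take $Y$ and $Y'$ totally isotropic and dual for the form on $M_1\cap V$. Hence $|A^g\cap B|\ge|\GL_k(F_1)|\ge q^{k^2/2-2}$ for some $g\in I$. As $|AgB|=|A||B|/|A^g\cap B|$, we obtain $\delta(A,B)\ge k^2/2-O(n)$.
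\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

Suppose that neither $H$ nor $K$ has depth at most $2r$. We claim that $|H:H\cap A|\le q^{O(rn)}$ for some $A$ of subspace type or form type.

If $H$ satisfies Proposition~\ref{PropRed}(b), then the invariant subspace has dimension greater than $\varepsilon n$, by Proposition~\ref{PropSmall} with $H$ and $K$ interchanged. So one of its components has dimension between $\varepsilon n/2$ and $n/2$. The stabilizer of this component in $I$ is of subspace type and contains $H\cap I$.

Otherwise $H$ satisfies Proposition~\ref{PropRed}(c). The subgroup $H_1=H\cap I_{(M_1^\perp)}$ has index $q^{O(rn)}$ in $H$, and it acts faithfully on $M_1$ as a group of isometries contained in $X$. For (c1) and (c2), a subgroup of index $q^{O(n)}$ in $H_1$ lies in a group of subspace type. For (c3), the $E$-linear elements of $H_1$ form a subgroup of index at most $b$, and they preserve the $E$-form. For (c4) and (c5), the elements of $H_1$ preserving $M_0$, respectively the form on $M_1\cap V$, form a subgroup of index at most $q$. This proves the claim.

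In the same way we find a group $B$ for $K$. By Lemma~\ref{LemLarge}, \eqref{EqDelta} and Lemma~\ref{LemDelta},
\[
\eta n^2-O(rn)\le\delta(A,B)\le\delta(H,K)+O(rn)\le O(rn).
\]
This is impossible if $n\ge cr$ with $c$ sufficiently large.\qed

\begin{proof}[Proof of Corollary~$\ref{CorOrder}$]
The assertion is trivial if $k\le Cr$. Taking $C$ large, we may therefore assume that $G$ is classical of dimension $n\ge cr$. A subgroup of depth at most $2r$ has index $q^{O(rn)}$, while $|G|\ge q^{n^2/4}$ and $n\ge k$. So the result follows from Theorem~\ref{ThmMain}.
\end{proof}

\section{Symplectic groups}\label{SecSp}

Let $E/F$ be an extension of finite fields of characteristic $2$, and let $\beta$ be a nondegenerate alternating form over $E$. The map $Q\mapsto\Tr\circ Q$ is a bijection from the quadratic forms with polar form $\beta$ to those with polar form $\Tr\circ\beta$, and it preserves the type~\cite[\S4.3]{KL}. Hence the symplectic group over $E$ is transitive on the $F$-quadratic forms of each type, and the stabilizers are orthogonal groups over $E$.

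\begin{proof}[Proof of Theorem~$\ref{ThmSp}$]
Let $S=\Sp_4(q^b)$, and let $\gamma$ be its graph automorphism whose square is the field automorphism $x\mapsto x^2$. Put $\tau=\gamma^f$, which has order $2b$, and let $H=S{:}\langle\tau\rangle$. Since $f$ is odd, $\tau$ interchanges the classes of subgroups $\GO_4^-(q^b)$ and $\Sp_2(q^{2b}).2$ of $S$; see~\cite[Table~8.14]{BHR}.

As $\tau^2$ is induced by $x\mapsto x^q$, the group $S{:}\langle\tau^2\rangle$ acts $\bbF_q$-linearly on $V_1=\bbF_{q^b}^4$ and preserves the trace of the alternating form. Inducing this module to $H$ embeds $H$ in $\Sp(V)=\Sp_{8b}(q)$. Here $V=V_1\perp V_2$, the element $\tau$ interchanges the summands, and $V_2$ is the $\tau$-twist of $V_1$ as an $S$-module.

A quadratic form of minus type on $V$, with the given polar form, is a pair of forms on $V_1$ and $V_2$ of types $(+,-)$ or $(-,+)$. The group $S$ is transitive on the forms of minus type on $V_2$. The stabilizer of one of them acts on $V_1$ as the field-extension subgroup $\Sp_2(q^{2b}).2$, and so is transitive on the forms of plus type on $V_1$. Thus $S$ is transitive on the pairs of type $(+,-)$, and $\tau$ maps these to the pairs of type $(-,+)$. Therefore $\Sp_{8b}(q)=H\,\GO_{8b}^-(q)$.

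Both factors are core-free and have a unique nonsolvable composition factor. Every factorization in~\cite[Theorem~1.3]{GLWX} has, up to automorphisms and interchange of the factors, the same solvable residuals as a row of its tables. For our $q$, a factor with solvable residual $\Omega_{8b}^-(q)$ occurs only in rows 7, 8, 12, 13 and 14 of~\cite[Table~10.8]{GLWX}. The solvable residual of the other factor has a nontrivial normal $2$-subgroup in rows 7 and 8, and is irreducible in rows 12 and 14. Our group $S$ is simple and reducible. Finally, row 13 requires $b$ to be odd.
\end{proof}

\begin{remark}
The smallest of these omitted factorizations is $\Sp_{16}(8)=(\Sp_4(64){:}4)\,\GO_{16}^-(8)$. We do not claim that this family is the only omission.
\end{remark}

\section{Biperfect group-theoretical Hopf algebras}\label{SecHopf}

In this section $G$ is an arbitrary finite group. A semisimple Hopf algebra $\calH$ is \emph{group-theoretical} if its representation category is one of Ostrik's categories $\calC(G,\omega,H,\psi)$. Here $\omega$ is a $3$-cocycle of $G$ with values in $\mathbb C^\times$, and $\psi$ is a trivialization of $\omega$ on a subgroup $H$. Then $\dim\calH=|G|$. We use two known facts.
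\begin{enumerate}[{\rm(I)}]
\item Fiber functors on $\calC(G,\omega,H,\psi)$, each of which yields a Hopf algebra $\calH$, correspond to pairs $(K,\psi')$ such that $\psi'$ trivializes $\omega$ on $K$, $G=HK$, and $\psi/\psi'$ is nondegenerate on $H\cap K$~\cite[Corollary~3.1]{Ostrik}. The representation category of $\calH^*$ is then $\calC(G,\omega,K,\psi')$, up to reversing the tensor product~\cite[\S7.12]{EGNO}. Nondegeneracy implies that $|H\cap K|$ is a square, and that $H\cap K$ is solvable~\cite{HI}.
\item The trivializations of $\omega$ on $H$, modulo coboundaries, form a set of size $|\mathrm{H}^2(H,\mathbb C^\times)|$ on which $\Nor_G(H)/H$ acts. The number of invertible objects of $\calC(G,\omega,H,\psi)$, and so of $1$-dimensional $\calH$-modules, is $|H:H'|$ times the order of the stabilizer of $\psi$~\cite[Theorem~5.2]{GN}.
\end{enumerate}

\subsection{An example}

\begin{example}\label{ExHopf}
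Let $G=W{:}\A_7$ with $W=\bbF_2^4$, where $\A_7<\GL_4(2)$ is $2$-transitive on the $15$ nonzero vectors. Then $|G|=40320$. Let $K=W{:}\PSL_2(7)$, where $\PSL_2(7)$ fixes a nonzero vector $v$. The only nonzero proper $\PSL_2(7)$-submodule of $W$ is $\langle v\rangle$, so $K$ is perfect. It is maximal and not normal, and hence self-normalizing.

Since $\PSL_2(7)$ is $2$-transitive on seven letters, the natural subgroup $\A_5$ of $\A_7$ is transitive on the $15$ vectors. So it acts on $W$ as $\SL_2(4)$. Its normalizer $\Sy_5$ in $\A_7$ is not contained in $\GL_2(4)=3\times\A_5$. Hence $\Sy_5$ acts semilinearly, but not linearly, on $\mathrm{H}^1(\SL_2(4),W)\cong\bbF_4$, and so moves some class. Let $H\cong\A_5$ be a complement to $W$ in $W{:}\A_5$ representing this class. Then $\Nor_G(H)\le W{:}H$, and $\Nor_G(H)=H$ since $H$ fixes no nonzero vector.

We have $G=HK$, and $H\cap K=2^2$ is a Sylow $2$-subgroup of $H$. Take $\omega=1$ and $\psi'=1$, and let $\psi$ be the class of the covering $\SL_2(5)\to H$. The preimage of $H\cap K$ is $\mathrm{Q}_8$, so $\psi$ is nondegenerate on $H\cap K$. By (I) and (II) we obtain a biperfect Hopf algebra of dimension $40320$.
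\end{example}

\subsection{Proof of Theorem~\ref{ThmHopf}}

By Example~\ref{ExHopf}, it remains to exclude $1<|G|<40320$. Suppose that such data give a biperfect Hopf algebra. By (II), the groups $H$ and $K$, and hence $G$, are perfect. Moreover,
\begin{equation}\label{EqNorm}
|\Nor_G(H):H|\le|\mathrm{H}^2(H,\mathbb C^\times)|,
\end{equation}
and likewise for $K$. In particular $H\ne1\ne K$. Let $R$ be the solvable radical of $G$, and use bars for images modulo $R$. As $|G|<60^3$, the group $\overline G$ is simple or a product of two simple groups. Since $|H||K|/|G|$ is a square,
\begin{equation}\label{EqSquare}
\text{every prime dividing $|\overline H\cap\overline K|$ exactly once divides $|R|$.}
\end{equation}
If a prime $\ell$ divides $|R|$ but not the order of the Schur multiplier of $\overline G$, then the highest $\ell$-factor of a chief series of $G$ through $R$ is noncentral; compare~\cite[Lemma~9.4]{GLWX}.

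We first show that $R$ is central. Otherwise, as $G$ is perfect, $R$ contains a noncentral chief factor $\ell^k$, and a simple factor of $\overline G$ is a section of $\GL_k(\ell)$. If $\overline G$ is not simple, then $|R|\le11$, so $\ell^k=8$ and $|G|\ge8\cdot168\cdot60$. If $\overline G$ is simple of order at least $660$, then $\ell^k\le61$. In that case $\overline G$ is $\A_7$, $\A_8$, $\PSL_5(2)$ or $\PSL_3(3)$ with $\ell^k\ge16$, and $|G|\ge40320$. Thus $\overline G$ is $\A_5$, $\PSL_2(7)$, $\A_6$ or $\PSL_2(8)$. By~\eqref{EqSquare}, $|R|$ is divisible by $15$, $3$, $5$ or $7$ respectively. The resulting noncentral chief factors give $|R|\ge3^45^2$, $3^6$, $5^3$ or $7^3$, and each is too large.

So $R$ is central. Then $\overline H$ and $\overline K$ are proper, since $H\cap K$ is solvable.

\smallskip
\textsf{Case 1:} $\overline G=T_1\times T_2$ with $|T_1|\le|T_2|$. Then $T_1=\A_5$ and $|T_2|\le660$, or $T_1\cong T_2\cong\PSL_2(7)$. Every nontrivial proper perfect subgroup of $T_2$ is $\A_5$, and $T_1$ has none. If $\overline H$ lies in one factor, then $H$ is quasisimple with multiplier of order at most $6$, while $|\Nor_G(H):H|\ge60$. This contradicts~\eqref{EqNorm}, and the same applies to $\overline K$. So each of $\overline H$ and $\overline K$ is either a diagonal copy of $T_1$, or $T_1\times\A_5$ with $T_1=\A_5$.

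They are not both products, as $H\cap K$ is solvable. They are not both diagonal, as this would give a fixed-point-free automorphism of $T_1$. In the mixed case $5$ divides $|\overline H\cap\overline K|$ exactly once, contrary to~\eqref{EqSquare}.

\smallskip
\textsf{Case 2:} $\overline G$ is simple. By~\cite{LPS}, the only simple groups of order less than $40320$ that are products of two nonsolvable maximal subgroups are $\A_6$, $\A_7$, $\A_8$ and $\mathrm{M}_{11}$. For $\A_6$ and $\mathrm{M}_{11}$, the prime $5$ violates~\eqref{EqSquare}. Let $\overline G=\A_m$ with $m\in\{7,8\}$. By~\cite[Theorem~D]{LPS} we may assume that $\overline H$ is a natural subgroup $\A_j$ with $5\le j<m$, and that $\overline K$ is $\PSL_2(7)$ or $\mathrm{AGL}_3(2)$.

If $m=8$, then $R=1$, and \eqref{EqSquare} for the prime $3$ forces $j=5$. But then $|\Nor_G(H):H|=6$, contrary to~\eqref{EqNorm}.

Thus $m=7$, $\overline K=\PSL_2(7)$, and $|R|$ divides $6$. If $j=6$, then $H$ contains a Sylow $3$-subgroup of $G$, and $3$ divides $|H\cap K|$ exactly once. So $j=5$. Comparing $3$-parts in $G=HK$ gives $|R|\le2$. If $|R|=2$, then $H=\SL_2(5)$, $K=\SL_2(7)$ and $|H\cap K|=8$, which is not a square. Hence $G=\A_7$ and $\Nor_G(H)=\Sy_5$.

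The class of $\omega$ vanishes on $K$, which has odd index, so this class has odd order. It also vanishes on $H$, and therefore on $\Nor_G(H)$. Consequently $\Nor_G(H)/H$ fixes one of the two trivializations on $H$, and so fixes both. By (II), the Hopf algebra has a nontrivial $1$-dimensional module. This contradiction completes the proof.\qed

\end{document}
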